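\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage{natbib}
\usepackage[toc,page]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Exact Validity of the Geisser--Greenhouse Bounds for $F$ Tests with Repeated Measurements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Repeated measurements are routinely analyzed with an $F$ ratio whose null distribution depends on an unknown within-subject covariance matrix. Geisser and Greenhouse placed its critical value between two $F$ quantiles, one for a spherical covariance and one for a covariance of rank one. Their bounds have been in use since 1958, but they were derived from a two-moment approximation. In this paper, we study the exact distribution. With at least six error degrees of freedom, we prove that the critical value at every level up to $5\%$ is a Schur-convex function of the covariance eigenvalues. This holds in every dimension and for any hypothesis degrees of freedom. Both Geisser--Greenhouse bounds follow, together with sharp intermediate bounds based on the effective rank. We further show that the conservative test has exactly its nominal size at these levels for all degrees of freedom. When the hypothesis degrees of freedom are at least the error degrees of freedom, we determine the worst-case tail probability at every threshold.
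\end{abstract}

\section{Introduction}
\label{sec:intro}

Comparing mean profiles is among the most common tasks in medicine, psychology, and agriculture. Each subject is typically observed on several occasions, and the analysis of variance compares a hypothesis mean square with an error mean square. The reference $F$ distribution is exact under a sphericity condition on the covariance matrix. Serial correlation usually violates this condition.

We consider $N$ independent subjects in $J$ groups, each measured on $p$ occasions:
\begin{equation}
\label{eq:model}
\bm Y_{ij}\sim N_p(\bm\mu_j,\Sigma),\qquad i=1,\ldots,N_j;\ j=1,\ldots,J,
\end{equation}
where $\Sigma$ is unknown. Suppose that a hypothesis involves $\nu_1$ linear combinations of the groups and $r$ orthonormal within-subject contrasts, and let $\nu_2=N-J$. Under sphericity, the usual ratio has the $F(r\nu_1,r\nu_2)$ distribution. By matching two moments of each mean square, \citet{Box1954} and \citet{GG1958} approximated its null distribution in general by $F(\epsilon r\nu_1,\epsilon r\nu_2)$, where $\epsilon\in[1/r,1]$ depends on $\Sigma$. The two extreme values of $\epsilon$ suggest that
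\begin{equation}
\label{eq:GG}
F_\alpha(r\nu_1,r\nu_2)\ \le\ \text{exact critical value at level }\alpha\ \le\ F_\alpha(\nu_1,\nu_2),
\end{equation}
where $F_\alpha$ denotes an upper $\alpha$ quantile. The right side defines the conservative, or lower-bound, test. The three-step procedure of \citet{GG1959} relies on both sides, because it estimates $\epsilon$ only when the observed ratio falls between them.

The approximation does not prove \eqref{eq:GG}, which is in fact false at some levels. Tests of this kind have been examined by simulation \citep{Collier1967,HF1976}, and the exact distribution can be computed for a given $\Sigma$ \citep{Imhof1961}. Bounds that are uniform in the covariance are available for quadratic forms without a random denominator \citep{Bock1987,SB2003,RS2015}. They are also available for $t$ statistics, whose numerator is a single normal variable \citep{MB1966,BS2006}. In the repeated measures ratio, the same unknown eigenvalues weight both the numerator and the denominator. We are not aware of a published proof of \eqref{eq:GG} for this statistic.

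We prove \eqref{eq:GG} at the conventional levels as a consequence of a stronger property: the exact critical value increases whenever the spectrum becomes more concentrated. The main step is a dimension-free lower bound on the probability that a signed sum of gamma variables exceeds the mode of a slightly perturbed sum.

\section{The $F$ Ratio under a General Covariance}
\label{sec:method}

Let $U\in\mathbb R^{p\times r}$ contain the contrasts, and assume that $\Sigma_*=U^\T\Sigma U\ne0$. Under the null hypothesis, the hypothesis and error matrices $M_H$ and $M_E$ are independent Wishart matrices with scale $\Sigma_*$ and with $\nu_1$ and $\nu_2$ degrees of freedom. Diagonalizing $\Sigma_*$ shows that the $F$ ratio satisfies
\begin{equation}
\label{eq:T}
T=\frac{\tr(M_H)/\nu_1}{\tr(M_E)/\nu_2}\ \overset{d}{=}\ \frac{\sum_{j=1}^r\lambda_jA_j/a}{\sum_{j=1}^r\lambda_jB_j/b},\qquad a=\frac{\nu_1}{2},\quad b=\frac{\nu_2}{2}.
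\end{equation}
Here $\lambda=(\lambda_1,\ldots,\lambda_r)$ is the spectrum of $\Sigma_*$. The variables $A_j$ and $B_j$ are independent gamma variables with unit scale and shapes $a$ and $b$, respectively. Our results use only \eqref{eq:T}, so they apply to every Gaussian multivariate linear model, balanced or not.

For a threshold $f>0$, let $c=fa/b$. The rejection probability is
\begin{equation}
\label{eq:S}
P(\lambda,f)=\pr(T>f)=\pr(S>0),\qquad S=\sum_{j=1}^r\lambda_j(A_j-cB_j).
\end{equation}
The exact critical value $f_\alpha(\lambda)$ is the unique solution of $P(\lambda,f)=\alpha$. Both quantities are symmetric in the coordinates of $\lambda$ and invariant to its scale.

\section{Theoretical Properties}
\label{sec:theo}

\subsection{Notations and assumptions}

Throughout, $r$, $\nu_1$, and $\nu_2$ are positive integers. We allow $\Sigma_*$ to be singular and $r$ to exceed the sample size. In the statements below, spectra belong to
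$$
\mathcal L_r=\Big\{\lambda\in\mathbb R^r:\ \lambda_1\ge\cdots\ge\lambda_r\ge0,\ \sum_j\lambda_j=1\Big\}.
$$
We write $\lambda\prec\lambda'$ if $\sum_{j\le k}\lambda_j\le\sum_{j\le k}\lambda_j'$ for every $k$. A function that is nondecreasing in this order is Schur-convex \citep{MOA2011}. The effective rank of $\Sigma_*$ is $1/\lambda_1$. We write $F_{\nu_1,\nu_2}$ for a variable with the $F(\nu_1,\nu_2)$ distribution. All proofs are in Appendix~\ref{sec:proofs}.

\subsection{Ordering of the exact critical values}

\begin{theorem}[Schur-Convexity of $f_\alpha$]
\label{thm:main}
Assume that $\nu_2\ge6$ and $0<\alpha\le0.05$. For all $r$ and $\nu_1$, and all $\lambda,\lambda'\in\mathcal L_r$ with $\lambda\prec\lambda'$,
$$
f_\alpha(\lambda)\le f_\alpha(\lambda').
$$
\end{theorem}

Thus every departure from sphericity, in the sense of majorization, calls for a critical value at least as large. Comparing $\lambda$ with flat spectra gives explicit bounds.

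\begin{theorem}[Two-Sided Bounds for $f_\alpha$]
\label{thm:bracket}
Assume that $\nu_2\ge6$ and $0<\alpha\le0.05$. For every $\lambda\in\mathcal L_r$ and every integer $d$ with $1\le d\le1/\lambda_1$,
$$
F_\alpha(r\nu_1,r\nu_2)\le f_\alpha(\lambda)\le F_\alpha(d\nu_1,d\nu_2).
$$
The lower bound is attained by $r$ equal eigenvalues. The upper bound is attained by $d$ equal nonzero eigenvalues.
\end{theorem}

\textit{Remark 1.} The choice $d=1$ is always allowed and gives \eqref{eq:GG}. The left inequality says that the uncorrected test is never conservative. Together, the two inequalities show that whenever the three-step procedure stops without estimating $\epsilon$, it agrees with the exact test based on the true $\Sigma$.

\textit{Remark 2.} With $d>1$, Theorem~\ref{thm:bracket} gives a correction of Box's type with guaranteed level. It requires only a known lower bound on the effective rank. We make no claim about tests in which $\epsilon$ or $d$ is estimated from the data.

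\subsection{Size of the conservative test}

For the right side of \eqref{eq:GG}, we can remove the restriction on $\nu_2$ and allow larger levels. For $\nu_2\ge3$, define
$$
f_*=\frac{1+2/\nu_1}{1-2/\nu_2},\qquad \alpha_*(\nu_1,\nu_2)=\pr(F_{\nu_1,\nu_2}>f_*).
$$

\begin{theorem}[Least Favorable Covariance]
\label{thm:tail}
The inequality
$$
P(\lambda,f)\le\pr(F_{\nu_1,\nu_2}>f)
$$
holds for all $r$ and $\lambda\in\mathcal L_r$ under either of the following conditions:
\begin{itemize}
\item[(i)] $\nu_2\ge3$ and $f\ge f_*$;
\item[(ii)] $f\ge\max\{1,(\nu_2/\nu_1)^2\}$.
\end{itemize}
Under (i), $P(\cdot,f)$ is Schur-convex. If $\nu_1\ge\nu_2$, then the supremum of $P(\lambda,f)$ over all $r$ and $\lambda$ equals $\pr(F_{\nu_1,\nu_2}>f)$ for $f\ge1$, and equals one for $f<1$.
\end{theorem}

\begin{theorem}[Exact Size of the Conservative Test]
\label{thm:size}
For all $r$, $\nu_1$, and $\nu_2$, and all
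$$
0<\alpha\le\frac13-\frac{\sqrt3}{2\pi}=0.0576\ldots,
$$
we have
$$
\sup_{\lambda\in\mathcal L_r}\pr\{T>F_\alpha(\nu_1,\nu_2)\}=\alpha.
$$
If $\nu_2\ge3$, the same holds for all $\alpha\le\alpha_*(\nu_1,\nu_2)$. In particular, it holds for all $\alpha\le1/9$ when $\nu_1\ge2$ and $\nu_2\ge4$.
\end{theorem}

The supremum is attained at rank one and is approached by positive definite matrices. Hence no smaller constant critical value is valid for all $\Sigma$.

\section{Comparison with Bounds for Quadratic Forms}
\label{sec:compare}

The closest earlier results concern the limit $\nu_2\to\infty$, where $T$ becomes $\sum_j\lambda_j\chi^2_{\nu_1,j}/\nu_1$. \citet{Bock1987} studied the Schur-convexity of its tail probabilities. For $\nu_1=1$, \citet{SB2003} showed that rank one is least favorable at levels up to $0.215$. \citet{RS2015} proved Schur-convexity at thresholds $f>1+1/\nu_1$. \citet{Hallman2024} considered constraints on the effective rank in the context of trace estimation. We take from this literature the device of writing the effect of a transfer between two weights as the slope of a density perturbed by two exponential variables.

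There are two differences in our setting. First, the denominator makes $S$ a sum with weights of both signs, which may be skewed in either direction. Second, a fixed threshold above one cannot give the left side of \eqref{eq:GG}, because $F_\alpha(r\nu_1,r\nu_2)\to1$ as $r\to\infty$. Theorem~\ref{thm:main} restricts the level instead of the threshold. It therefore also covers weighted chi-squared sums whose critical values lie below $1+1/\nu_1$; see Corollary~\ref{cor:chi}.

Some restriction on the level is necessary. For $\nu_1=1$ and $\lambda=(1/2,1/2)$, we have $P(\lambda,f)=(1+f/\nu_2)^{-\nu_2}$. As $\nu_2\to\infty$, the quantile $F_{0.25}(1,\nu_2)$ tends to $1.323\ldots$, so the rejection probability of the conservative test tends to $0.266\ldots>0.25$. We do not claim that the constants $0.05$ and $6$ in Theorem~\ref{thm:main} are optimal. We have not proved the left side of \eqref{eq:GG} in general for $\nu_2\le5$.

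\section{Numerical Illustration}
\label{sec:numerical}

Table~\ref{tab:levels} lists the levels up to which Theorem~\ref{thm:size} guarantees exact size. Its entries are central $F$ probabilities and do not depend on $r$.

\begin{table}[h]
\centering
\caption{Values of $\alpha_*(\nu_1,\nu_2)$, rounded down.}
\label{tab:levels}
\begin{tabular}{lcccc}
\toprule
 & $\nu_2=3$ & $\nu_2=4$ & $\nu_2=10$ & $\nu_2=20$\\
\midrule
$\nu_1=1$ & 0.057 & 0.070 & 0.081 & 0.082\\
$\nu_1=2$ & 0.089 & 0.111 & 0.131 & 0.134\\
$\nu_1=4$ & 0.123 & 0.156 & 0.191 & 0.197\\
\bottomrule
\end{tabular}
\end{table}

As an example, consider the group-by-time interaction for $23$ subjects in three groups, measured on seven occasions. Then $\nu_1=2$, $\nu_2=20$, and $r=6$. By Theorem~\ref{thm:bracket}, the exact $5\%$ critical value lies between $F_{0.05}(12,120)\approx1.83$ and $F_{0.05}(2,20)\approx3.49$ for every $\Sigma$. If no principal component carries more than half of the contrast variance, the upper bound falls to $F_{0.05}(4,40)\approx2.61$.

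\section{Tests for High-Dimensional and Functional Data}
\label{sec:application}

Since $T$ involves no matrix inverse, it is also used when the dimension exceeds the sample size \citep{Dempster1958} and for functional responses \citep{SF2004}. Theorem~\ref{thm:size} and Corollary~\ref{cor:hilbert} give it a critical value that is valid in finite samples for every covariance.

The same statistic compares between-subject and within-subject variation. Consider the one-way model $\bm Y_{ij}=\bm\mu+\bm u_i+\bm e_{ij}$, with independent Gaussian effects $\bm u_i\sim N_p(\bm0,\Sigma_u)$ and errors $\bm e_{ij}\sim N_p(\bm0,\Sigma_e)$. Suppose that there are $n\ge2$ subjects and $M>n$ observations in total. When $\Sigma_u=0$, the between-subject and within-subject matrices of sums of squares satisfy \eqref{eq:T} with $\nu_1=n-1$ and $\nu_2=M-n$. Rejecting when $T>F_{0.05}(n-1,M-n)$ therefore has size exactly $0.05$ over all $\Sigma_e\ne0$, for every $p$ and every pattern of imbalance.

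\begin{appendices}

\section{Lemmas and Proofs of the Main Theorems}
\label{sec:proofs}

\subsection{Lemmas}

We use two standard results. The first is the Schur--Ostrowski criterion \citep[Theorem 3.A.4]{MOA2011}: a symmetric $C^1$ function $\Psi$ on $(0,\infty)^r$ is Schur-convex if
\begin{equation}
\label{eq:SO}
(\lambda_i-\lambda_j)(\partial_i\Psi-\partial_j\Psi)\ge0\qquad\text{for all }i,j
\end{equation}
at every point. The second is the theorem of \citet{Yamazato1978} that every self-decomposable distribution on $\mathbb R$ is unimodal.

A \emph{gamma sum} is a finite sum $W=\sum_ip_iG_i$, where the $p_i$ are nonzero real numbers and the $G_i$ are independent gamma variables with unit scale and shapes $k_i$. It is self-decomposable, and hence unimodal. Its characteristic function is $O(|t|^{-\sum k_i})$. Therefore, if $\sum_ik_i>\ell+1$, its density has $\ell$ continuous derivatives, all vanishing at infinity. A \emph{mode} is any maximizer of the density.

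The symbols $E_0,E_1,E_2$ denote standard exponential variables. The variables $E_1$ and $E_2$ are independent of each other and of everything else. For a $C^1$ density $g$ of a gamma sum $W$, let $g_p(x)=\E g(x-pE_1)$ be the density of $W+pE_1$. For either sign of $p$,
\begin{equation}
\label{eq:res}
p\,g_p'=g-g_p.
\end{equation}

The first lemma evaluates the classical equation for a self-decomposable density at its mode. \citet{SY1978} used this equation to study the location of modes.

\begin{lemma}
\label{lem:mode}
Let $W$ be a gamma sum with $\sum_ik_i>2$, density $g$, and mode $m$. Put $\Delta=\E W-m$ and
$$
n_i=k_i\frac{g_{p_i}(m)}{g(m)},\qquad w_i=k_i-n_i,\qquad v=\sum_in_ip_i^2.
$$
Then $n_i,w_i\ge0$, and
\begin{equation}
\label{eq:w}
\sum_iw_i=1,\qquad\sum_iw_ip_i=\Delta.
\end{equation}
Moreover, let $x_\ell=\E\{(W-m)^\ell;W>m\}/g(m)$ and $y_\ell=\E\{(m-W)^\ell;W<m\}/g(m)$. Then
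\begin{gather}
x_1=v+\Delta x_0,\qquad y_1=v-\Delta y_0,\label{eq:first}\\
x_2=\Delta x_1+\Big(v+\sum_iw_ip_i^2\Big)x_0+\sum_in_ip_i^3,\label{eq:second}\\
y_1\ge y_0^2/2,\qquad 4x_1^2\le3x_0x_2.\label{eq:shape}
\end{gather}
\end{lemma}

\begin{proof}
The signs follow from $0\le g_p(m)\le g(m)$. Size-biasing a gamma variable raises its shape by one, so
\begin{equation}
\label{eq:bias}
xg(x)=\sum_ik_ip_ig_{p_i}(x).
\end{equation}
At $x=m$, this gives the second identity in \eqref{eq:w}. Differentiating \eqref{eq:bias} and using \eqref{eq:res} gives $g+xg'=\sum_ik_i(g-g_{p_i})$. Since $g'(m)=0$, the first identity follows.

By \eqref{eq:res} and \eqref{eq:bias},
\begin{equation}
\label{eq:stein}
(x-m-\Delta)g(x)=-\sum_ik_ip_i^2g_{p_i}'(x).
\end{equation}
Integrating over $(m,\infty)$ and over $(-\infty,m)$ gives \eqref{eq:first}. Next, multiply \eqref{eq:stein} by $x-m$ and integrate by parts over $(m,\infty)$. By \eqref{eq:res}, $\int_m^\infty g_p=\int_m^\infty g+pg_p(m)$, and we obtain \eqref{eq:second}.

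The function $u\mapsto g(m-u)/g(m)$ on $(0,\infty)$ takes values in $[0,1]$ and has integral $y_0$. Its first moment is therefore at least $y_0^2/2$. Finally, $-g'(m+u)\ge0$ for $u>0$, and
$$
\int_0^\infty u^{\ell+1}\{-g'(m+u)\}\,du=(\ell+1)x_\ell\,g(m).
$$
The Cauchy--Schwarz inequality gives $(2x_1)^2\le x_0\cdot3x_2$.
\end{proof}

From now on, $r\ge2$ and $\lambda_1\ge\cdots\ge\lambda_r>0$, with no normalization. This loses no generality. The case $r=1$ is trivial. Also, $P(\cdot,f)$ is continuous on $[0,\infty)^r\setminus\{0\}$, because $S$ is continuous in $\lambda$ and has no atoms. Define
$$
\kappa(z)=-a\log(1-z)-b\log(1+cz),\qquad K(z)=\sum_j\kappa(\lambda_jz),
$$
with principal logarithms. The characteristic function of $S$ is $e^{K(\mathrm it)}$. It is $O(|t|^{-2})$, locally uniformly in $\lambda$. We may therefore differentiate the inversion formula
$$
P=\frac12+\frac1\pi\int_0^\infty t^{-1}\im e^{K(\mathrm it)}\,dt
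$$
under the integral sign. This shows that $P$ is $C^1$ in $\lambda$, with
\begin{equation}
\label{eq:grad}
\partial_jP=\frac1{2\pi}\int_{-\infty}^\infty\Big(\frac a{1-\mathrm i\lambda_jt}-\frac{bc}{1+\mathrm ic\lambda_jt}\Big)e^{K(\mathrm it)}\,dt.
\end{equation}

In Lemmas~\ref{lem:schur}--\ref{lem:quarter}, we assume $\nu_2\ge3$, so that the total shape of $S$ is at least four. We let
$$
W=S+\lambda_1E_1+\lambda_2E_2,
$$
with density $g$ and a mode $m$.

\begin{lemma}
\label{lem:schur}
If $m\le0$, then $P(\cdot,f)$ satisfies \eqref{eq:SO} at $\lambda$.
\end{lemma}

\begin{proof}
Fix $i<j$. Let $g^+$ and $g^-$ be the densities of $S+\lambda_iE_1+\lambda_jE_2$ and $S-c\lambda_iE_1-c\lambda_jE_2$. Subtracting two instances of \eqref{eq:grad} and inverting the Fourier transforms gives
\begin{equation}
\label{eq:transfer}
\partial_iP-\partial_jP=-(\lambda_i-\lambda_j)\{a(g^+)'(0)+bc^2(g^-)'(0)\}.
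\end{equation}
It remains to show that both slopes are nonpositive.

Let $h$ be the density of $S$, or of $S$ plus a positive multiple of an independent exponential variable. Suppose that $(h_p)'(0)\le0$ for some $p>0$, that is,
$$
\int_0^\infty h'(-u)e^{-u/p}\,du\le0.
$$
The density $h$ is not identically zero on the negative half-line, so it cannot be nondecreasing on all of $(-\infty,0]$. Hence it has a mode $-u_0<0$. Then $h'(-u)\le0$ for $u<u_0$, and $h'(-u)\ge0$ for $u>u_0$. For $0<q\le p$, the function $e^{-u(1/q-1/p)}$ is nonincreasing in $u$, so
$$
\int_0^\infty h'(-u)e^{-u/q}\,du\le e^{-u_0(1/q-1/p)}\int_0^\infty h'(-u)e^{-u/p}\,du\le0.
$$
We have shown that $(h_q)'(0)\le0$ for all $0<q\le p$, and that $h'\le0$ on $[0,\infty)$.

By assumption, $g'(0)\le0$. Since $\lambda_i\le\lambda_1$ and $\lambda_j\le\lambda_2$, applying the first conclusion to each exponential term in turn gives $(g^+)'(0)\le0$. Applying the second conclusion twice shows that the density $h$ of $S$ satisfies $h'\le0$ on $[0,\infty)$. Therefore $(g^-)'(0)=\E h'(c\lambda_iE_1+c\lambda_jE_2)\le0$.
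\end{proof}

The next two lemmas show that $m\le0$ whenever the rejection probability is small.

\begin{lemma}
\label{lem:fifth}
We have
$$
(\lambda_1+\lambda_2)g(m)\le\pr(W>m)\le5\,\pr(S>m).
$$
\end{lemma}

\begin{proof}
Rescale so that $\lambda_1=1$, and put $\mu=\lambda_2$ and $s=1+\mu$. By \eqref{eq:res}, the density of $S$ is $g+sg'+\mu g''$. Integrating over $(m,\infty)$ gives
$$
\pr(W>m)=\pr(S>m)+sg(m).
$$
It therefore suffices to prove that $\pr(S>m)\ge sg(m)/4$.

Since $a\ge1/2$, we can write $S=Q+R$, with $Q=G+\mu G'$. Here $G$, $G'$, and $R$ are independent, and $G$ and $G'$ are gamma variables with shape $1/2$. We have $Q=LE_0$, where $E_0=G+G'$ is independent of $L=Q/E_0\in[\mu,1]$. Thus $Q$ has density $q(y)=\E(L^{-1}e^{-y/L})$ for $y>0$.

Put $V=(m-R)/L$ and $I_\ell=\E(V^\ell e^{-V};V>0)$. Conditioning on $R$ and $L$ gives $I_0\le\pr(S>m)$. Also, $I_1$ and $I_2$ are the expectations of $yq(y)$ and $-y^2q'(y)$ at $y=m-R$, where both functions are taken to be zero for $y\le0$.

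Let $h$ be the density of $Q+E_1+\mu E_2$. We claim that
\begin{equation}
\label{eq:two}
yq=\frac s2h+\mu h',\qquad -y^2q'=sh-\frac34(1-\mu)(h_\mu-h_1).
\end{equation}
To see this, put $H(z)=(1+z)(1+\mu z)$. The Laplace transforms of $q$, $h$, and $h_\mu-h_1$ are $H^{-1/2}$, $H^{-3/2}$, and $(1-\mu)zH^{-5/2}$. We have $H'=s+2\mu z$ and $(H')^2=(1-\mu)^2+4\mu H$. Hence the transforms of $yq$ and $-y^2q'$ are
\begin{align*}
-(H^{-1/2})'&=(s/2+\mu z)H^{-3/2},\\
-(zH^{-1/2})''&=sH^{-3/2}-\tfrac34(1-\mu)^2zH^{-5/2}.
\end{align*}
Since $h(0)=0$, this proves \eqref{eq:two}.

Now average \eqref{eq:two} at $y=m-R$. We have $g'(m)=0$. We also have $g_\mu(m)\ge g_1(m)$, because $g$ is nondecreasing to the left of $m$. It follows that $I_1=sg(m)/2$ and $I_2\le sg(m)$. By the Cauchy--Schwarz inequality, $I_0\ge I_1^2/I_2\ge sg(m)/4$.
\end{proof}

\begin{lemma}
\label{lem:quarter}
If $\nu_2\ge6$, then $\pr(W>m)>1/4$.
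\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:mode}, and rescale $\lambda$ so that $x_0=1$. Then $\pr(W>m)=1/(1+y_0)$. Suppose, to the contrary, that $y_0\ge3$.

Lemma~\ref{lem:fifth} gives $\lambda_1\le x_0=1$. Hence all $p_i$ lie in $[-t,1]$, where $t=c\lambda_1$. Put $D=-\Delta$ and $X=x_1\ge0$. By \eqref{eq:w} and \eqref{eq:first}, $D\le t$ and $v=X+D$. The inequality $(p_i+t)(1-p_i)\ge0$ and \eqref{eq:w} give
$$
\sum_iw_ip_i^2\le t+(t-1)D.
$$
The term $-tB_1$ of $W$ has shape $b\ge3$, so its value of $n_i$ is at least $b-1\ge2$. Every $p_i$ is at most one, and therefore
$$
\sum_in_ip_i^3=v-\sum_in_ip_i^2(1-p_i)\le v-2t^2(1+t).
$$
Substituting these two bounds in \eqref{eq:second}, and using $x_2\ge4X^2/3$, we obtain
\begin{equation}
\label{eq:key}
X\Big(\frac43X+D-2\Big)\le t+(1+t)D-2t^2(1+t).
\end{equation}

By \eqref{eq:first} and \eqref{eq:shape}, $v\ge y_0^2/2-Dy_0$. If $D\le0.87$, this bound increases in $y_0\ge3$, so $X\ge9/2-4D$. In that case, the left side of \eqref{eq:key} is at least
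$$
\phi(D)=(9/2-4D)(4-13D/3).
$$
Both factors are positive and decreasing for $D\le0.87$. On the other hand, since $D\le t$, the right side of \eqref{eq:key} is at most $\psi(t)=2t-t^2-2t^3$. This function decreases for $t\ge0.7$. We distinguish three cases.
\begin{itemize}
\item If $D\le0.7$, the left side is at least $\phi(0.7)>1.6$. The right side is at most $0.7+1.7t-2t^2<1.1$.
\item If $0.7<D\le0.87$, the left side is at least $\phi(0.87)=0.2346$. The right side is at most $\psi(0.7)=0.224$.
\item If $D>0.87$, minimizing over $X\ge0$ shows that the left side is at least $-3(1.13)^2/16>-0.24$. The right side is at most $\psi(0.87)<-0.33$.
\end{itemize}
Each case contradicts \eqref{eq:key}.
\end{proof}

\begin{lemma}
\label{lem:level}
For $\nu_1\ge1$ and $\nu_2\ge3$, the function $\alpha_*(\nu_1,\nu_2)$ is nondecreasing in each argument. Moreover, $\alpha_*(1,3)=1/3-\sqrt3/(2\pi)$ and $\alpha_*(2,4)=1/9$.
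\end{lemma}

\begin{proof}
The variable $Y=B_1/A_1$ has density proportional to $y^{b-1}(1+y)^{-a-b}$. Its mode is $y_*=(b-1)/(a+1)$, and $\alpha_*=\pr(Y<y_*)$. Put $u=1/(b-1)$, $v=1/(a+1)$, and $\sigma=(u+v)^{1/2}$. Let $q$ be the density of $(Y/y_*-1)/\sigma$, divided by its value at zero. Direct differentiation gives
$$
(\log q)'(w)=-\frac{w}{1+\beta w+vw^2}\quad(w>-1/\sigma),\qquad\beta=\frac{u+2v}{\sigma}.
$$
The denominator equals $(1+\sigma w)(1+vw/\sigma)$ and is positive on this range. Also, $\partial\beta/\partial u=u/(2\sigma^3)\ge0$ and $\partial\beta/\partial v=(3u/2+v)/\sigma^3\ge1/\sigma$.

Use tildes for smaller degrees of freedom, so that $\tilde u\ge u$ and $\tilde v\ge v$. Then $\tilde\beta-\beta\ge(\tilde v-v)/\tilde\sigma$. Hence the difference of the denominators, $w\{\tilde\beta-\beta+(\tilde v-v)w\}$, is nonnegative for $w>0$ and nonpositive for $-1/\tilde\sigma<w<0$. Integrating from zero gives $\tilde q\ge q$ on $(0,\infty)$ and $\tilde q\le q$ on $(-\infty,0)$. Thus $\tilde\alpha_*\le\alpha_*$.

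Finally, $\alpha_*$ is the probability that a $\mathrm{Beta}(a,b)$ variable exceeds $(a+1)/(a+b)$. The two stated values follow by integration.
\end{proof}

\subsection{Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $f>0$. Lemmas~\ref{lem:fifth} and~\ref{lem:quarter} give
$$
\pr(S>m)\ge\frac15\pr(W>m)>\frac1{20}.
$$
If $P(\lambda,f)=\pr(S>0)\le1/20$, it follows that $m<0$. By Lemma~\ref{lem:schur}, $P(\cdot,f)$ then satisfies \eqref{eq:SO} at $\lambda$. Consequently, the symmetric $C^1$ function
$$
\Psi(\lambda)=-\big[\max\{1/20-P(\lambda,f),\,0\}\big]^2
$$
satisfies \eqref{eq:SO} everywhere on $(0,\infty)^r$. It is therefore Schur-convex there, and by continuity on $\mathcal L_r$.

Let $\alpha<1/20$, and take $f=f_\alpha(\lambda')$. Then $\Psi(\lambda)\le\Psi(\lambda')=-(1/20-\alpha)^2$, which gives $P(\lambda,f)\le\alpha$. Hence $f_\alpha(\lambda)\le f_\alpha(\lambda')$. The distribution function of $T$ is continuous and strictly increasing on $(0,\infty)$, so the case $\alpha=1/20$ follows by taking a limit.
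\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bracket}]
Let $\lambda^{(d)}\in\mathcal L_r$ have $d$ entries equal to $1/d$. If $\lambda_1\le1/d$, then $\lambda^{(r)}\prec\lambda\prec\lambda^{(d)}$. By \eqref{eq:T}, $f_\alpha(\lambda^{(d)})=F_\alpha(d\nu_1,d\nu_2)$. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proofs of Theorems 3 and 4}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\textit{Condition (i).} The inequality $f\ge f_*$ is equivalent to $bc-a\ge1+c$. Every scale $p_i$ of $W$ is at least $-c\lambda_1$. Hence, by \eqref{eq:w},
$$
m\le\E W+c\lambda_1=-(bc-a)\sum_j\lambda_j+\lambda_1+\lambda_2+c\lambda_1\le0.
$$
Lemma~\ref{lem:schur} shows that $P(\cdot,f)$ is Schur-convex. Its maximum on $\mathcal L_r$ is attained at $(1,0,\ldots,0)$.

\textit{Condition (ii).} By continuity in $f$, we may assume that $f>1$. Then $bc>a$ and $ac\ge b$. We show that $\partial_1P\ge0$ whenever $\lambda_1$ is the largest weight. Letting $\lambda_1\to\infty$ then proves the inequality. By \eqref{eq:grad},
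\begin{equation}
\label{eq:contour}
\pi\lambda_1\partial_1P=\im\int_0^{\mathrm i\infty}e^{K(z)}\lambda_1\kappa'(\lambda_1z)\,dz.
\end{equation}
We move the contour to a curve on which $K$ is real. This is the curve called the spine by \citet{Kwasnicki2019}, and we construct it directly.

For $0<\theta<\pi$ and $x=\cos\theta$,
\begin{equation}
\label{eq:im}
\im\kappa(\rho e^{\mathrm i\theta})=\sin\theta\int_0^\rho\Big(\frac a{1-2ux+u^2}-\frac{bc}{1+2cux+c^2u^2}\Big)du.
\end{equation}
Thus $\im K(\rho e^{\mathrm i\theta})/\sin\theta$ has a positive derivative in $x$. Its limit as $x\downarrow-1$ is negative, possibly infinite, because $a<bc$. Its limit as $x\uparrow1$ is $\rho K'(\rho)$ if $\rho<1/\lambda_1$, and is $+\infty$ otherwise.

On $[0,1/\lambda_1)$, the function $K'$ increases strictly from a negative value to $+\infty$. Let $\rho_0$ be its zero. For each $\rho>\rho_0$, there is then a unique point $z(\rho)$ in the upper half-plane with $|z(\rho)|=\rho$ and $\im K\{z(\rho)\}=0$. This curve is smooth by the implicit function theorem. It tends to $\rho_0$ as $\rho\downarrow\rho_0$, since $\im K(\rho_0e^{\mathrm i\theta})<0$ for every $\theta\in(0,\pi)$.

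On the curve, $\partial_\theta\im K\ne0$, so $K'\ne0$. Hence the real function $K\{z(\rho)\}$ is strictly monotone. It tends to $-\infty$, so it is decreasing.

The integrand in \eqref{eq:contour} is analytic in the upper half-plane and near $[0,\rho_0]$. It is real on $[0,\rho_0]$ and is $O(|z|^{-3})$ at infinity. We may therefore integrate along $[0,\rho_0]$ and then along the curve. Integration by parts gives
\begin{equation}
\label{eq:spine}
\pi\lambda_1\partial_1P=\int_{\rho_0}^\infty\im\kappa\{\lambda_1z(\rho)\}\;d\big[-e^{K\{z(\rho)\}}\big].
\end{equation}
The boundary terms vanish because $\im\kappa$ is bounded and is zero at $\lambda_1\rho_0$.

The integrand in \eqref{eq:im} has the sign of
$$
(a-bc)+2c(a+b)xu+c(ac-b)u^2.
$$
This is convex in $u$ and negative at zero. Hence, along each ray, $\im\kappa$ starts at zero, decreases, and afterwards can only increase. If $\im\kappa(\lambda_1z)<0$, it follows that $\im\kappa(\lambda_jz)<0$ for every $j$. This is impossible on the curve, where these terms sum to zero. Thus the right side of \eqref{eq:spine} is nonnegative.

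Finally, suppose that $\nu_1\ge\nu_2$. Condition (ii) covers every $f\ge1$, with equality at rank one. For $f<1$, take $r$ equal eigenvalues and let $r\to\infty$. Then $T\to1$ in probability, so $P\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The rejection probability equals $\alpha$ at rank one, so only the upper bound is needed.

If $\nu_2\ge3$ and $\alpha\le\alpha_*(\nu_1,\nu_2)$, then $F_\alpha(\nu_1,\nu_2)\ge f_*$. The claims follow from Theorem~\ref{thm:tail}(i) and Lemma~\ref{lem:level}.

If $\nu_2\le2$, put $f_0=\max\{1,(\nu_2/\nu_1)^2\}\le\nu_2^2$. The variable $f_0B_1/b$ is stochastically at most $4E_1$. Since $a\ge1/2$,
$$
\pr(F_{\nu_1,\nu_2}>f_0)\ge\pr(4E_1<A_1/a)=1-\Big(1+\frac1{4a}\Big)^{-a}\ge1-\Big(\frac23\Big)^{1/2}>0.18.
$$
Hence $F_\alpha(\nu_1,\nu_2)\ge f_0$, and Theorem~\ref{thm:tail}(ii) applies.
\end{proof}

\subsection{Corollaries}

\begin{corollary}
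\label{cor:chi}
For all $r$ and $\nu_1$, and all $0<\alpha\le0.05$, the upper $\alpha$ quantile of the weighted sum $\sum_j\lambda_j\chi^2_{\nu_1,j}$ of independent chi-squared variables is Schur-convex on $\mathcal L_r$.
\end{corollary}

\begin{proof}
As $\nu_2\to\infty$, $\nu_1T$ converges in distribution to this sum. The limiting distribution function is continuous and strictly increasing on $(0,\infty)$, so the quantiles converge. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}
\label{cor:hilbert}
Theorem~\ref{thm:size} remains true for $r=\infty$ with summable eigenvalues, that is, for Gaussian responses in a separable Hilbert space.
\end{corollary}

\begin{proof}
Truncate both series in \eqref{eq:T} after $r$ terms. The resulting ratios $T_r$ converge to $T$ almost surely. By Fatou's lemma, $\pr(T>f)\le\liminf_r\pr(T_r>f)\le\alpha$ at $f=F_\alpha(\nu_1,\nu_2)$. Equality holds at rank one.
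\end{proof}

\end{appendices}

\end{document}
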